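# A short proof of the higher-order Modica–Mortola theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brusca, Donati and Solci proved that, for every $k$, the energies $\int \varepsilon^{-1}W(u)+\varepsilon^{2k-1}\|D^ku\|^2$ $\Gamma$-converge to a multiple of the perimeter. The existing proofs rely on interpolation inequalities for the intermediate derivatives. We give an elementary proof that uses none. It rests on one observation: a polynomial of degree less than $k$ that is close to $\{-1,1\}$ at $2k-1$ fixed points is close to the constant $1$ or to the constant $-1$. The proof covers all dimensions and removes the assumption that the wells of $W$ are nondegenerate.

## 1. Introduction

### The theorem

Fix an integer $k\ge1$ and a continuous function $W:\mathbb R\to[0,\infty)$ such that

$$
W^{-1}(0)=\{-1,1\},\qquad \liminf_{|z|\to\infty}W(z)>0. \tag{W}
$$

Let $\Omega\subset\mathbb R^d$ be a bounded open interval if $d=1$, and a bounded open set with Lipschitz boundary if $d\ge2$. For $u$ of class $H^k$ put

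$$
F_\varepsilon(u;U)=\int_U\Big(\frac1\varepsilon W(u)+\varepsilon^{2k-1}\|D^ku\|^2\Big)dx,\qquad F_\varepsilon(u)=F_\varepsilon(u;\Omega),
$$

where $\|\cdot\|$ is the operator norm on $k$-tensors. In one variable we write $E=F_1$, so that

$$
E(v;J)=\int_J\big(W(v)+|v^{(k)}|^2\big)\,dt,\qquad F_\varepsilon(u;J)=E\big(u(\varepsilon\,\cdot);J/\varepsilon\big).
$$

A *profile* is a function $v\in H^k_{\rm loc}(\mathbb R)$ with $v(t)\to\pm1$ as $t\to\pm\infty$. Set

$$
m_k=\inf\{E(v;\mathbb R): v\text{ is a profile}\}.
$$

For $u\in BV(\Omega;\{-1,1\})$ with jump set $S(u)$, let

$$
P(u)=\tfrac12|Du|(\Omega)=\mathcal H^{d-1}(S(u)).
$$

This is the perimeter of $\{u=1\}$ in $\Omega$. For $d=1$ it is the number of jumps of $u$.

**Theorem.** *Assume* (W). *Then $0<m_k<\infty$, and the following statements hold.*

**(a) Compactness.** *If $\varepsilon_n\to0$ and $\sup_nF_{\varepsilon_n}(u_n)<\infty$, then a subsequence of $(u_n)$ converges in measure to some $u\in BV(\Omega;\{-1,1\})$.*

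**(b) Lower bound.** *If $\varepsilon_n\to0$ and $u_n\to u\in BV(\Omega;\{-1,1\})$ in measure, then $\liminf_nF_{\varepsilon_n}(u_n)\ge m_kP(u)$.*

**(c) Upper bound.** *For every $u\in BV(\Omega;\{-1,1\})$ there are $u_\varepsilon\in H^k(\Omega)$ such that $u_\varepsilon\to u$ in $L^1(\Omega)$ and $F_\varepsilon(u_\varepsilon)\to m_kP(u)$ as $\varepsilon\to0$.*

Thus the functionals $F_\varepsilon$ are equicoercive in measure. They $\Gamma$-converge, both in measure and in $L^1$, to the functional equal to $m_kP$ on $BV(\Omega;\{-1,1\})$ and to $+\infty$ elsewhere.

### Previous results

The case $k=1$ is due to Modica and Mortola [13] (see also [12]), and the case $k=2$ to Fonseca and Mantegazza [9]. Brusca, Donati and Solci [6] treated every $k$ under the stronger hypothesis

$$
W(z)\ge\alpha\min\{(z-1)^2,(z+1)^2,\beta\}\qquad(\alpha,\beta>0). \tag{1}
$$

Their main result [6, Theorem 2.1] is the case $d=1$ above. Their Theorem 2.2 is the $\Gamma$-convergence in $L^1$ for $d\ge2$.

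Solci [14] extended the one-dimensional result to fractional orders. The most streamlined argument we know is the outline of her method in Braides's survey [3, §2], which notes that it also applies to integer orders. It combines a local interpolation lemma, a count of transitions in two cases (one by interpolation, the other by iterating Rolle's theorem), and a cut-off on long intervals.

The papers [5, 7] allow lower-order terms with negative coefficients, by means of nonlinear interpolation inequalities. The extensions [4, 7, 8] take their one-dimensional compactness from [6] or [14]. We do not treat these more general energies.

### What is new

The contribution is the proof. Earlier arguments first look for an interval on which $u$ stays near one well, and then for a point in it where all derivatives are small. They must deal separately with functions that oscillate too fast for such an interval to exist.

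We instead look at intervals of length $\varepsilon$ on which the *energy* is small. These exist by averaging, and Lemma 1 gives both conclusions on them at once. The steps compare as follows.

| Step | In [6] | Here |
|---|---|---|
| Small derivatives near a well | Interpolation and a count of oscillations (Lemmas 3.1, 3.2) | Taylor's formula and the pigeonhole principle |
| Compactness and $m_k>0$ | Auxiliary minimum problems and a classification of intervals (Proposition 4.2, Lemma 4.4, Proposition 5.1) | Every zero costs a fixed energy |
| The sharp constant | A three-parameter family of profile problems (Proposition 4.1, Lemma 4.3) | A cut-off on unit intervals |
| Lower bound, $d\ge2$ | Blow-up at the reduced boundary, then slicing | Integration of the two-point inequality (5) |
| Upper bound, $d\ge2$ | Profiles depending on $\varepsilon$, and interpolation | A fixed profile and the chain rule |

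The statement also improves on [6] in two ways.

First, (1) is replaced by (W), so the wells may be arbitrarily flat. The remaining condition at infinity is necessary for (a). Indeed, if $|z_n|\to\infty$ and $W(z_n)\to0$, then $u_n\equiv z_n$ has bounded energy for $\varepsilon_n=W(z_n)$.

Second, compactness in measure is obtained in every dimension with no growth condition. For fractional orders and under (1), the analogous statement is proved by slicing in [4].

Several ingredients are familiar. Covering the zeros by boundedly many small intervals follows the "bad discs" argument of [2]. Braides and Picerni [4, §3] also count $\varepsilon$-separated zeros, for nonlocal energies with $W(z)\ge\alpha(|z|-1)^2$. Cut-offs are used in [3, 14], and our recovery sequences are the usual ones [6, 9, 12]. No result from these works is used below.

### Conventions

Functions of class $H^k$ on a bounded interval are identified with their representatives of class $C^{k-1}$ on the closed interval.

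We set $\operatorname{sgn}z=1$ for $z\ge0$ and $\operatorname{sgn}z=-1$ for $z<0$. By (W), for each $\eta>0$ the function $W$ has a positive infimum on $\{z:||z|-1|\ge\eta\}$. Chebyshev's inequality therefore gives

$$
\int W(f_n)\to0\quad\Longrightarrow\quad |f_n-\operatorname{sgn}f_n|=\big||f_n|-1\big|\to0\ \text{ in measure}. \tag{2}
$$

This applies in particular when $\varepsilon_n\to0$ and $F_{\varepsilon_n}(f_n)$ is bounded.

## 2. Two lemmas

**Lemma 1.** *If $v_n\in H^k(0,1)$ and $E(v_n;(0,1))\to0$, then a subsequence converges in $H^k(0,1)$, and uniformly on $[0,1]$, to the constant $1$ or to the constant $-1$.*

*Proof.* Let $p_n$ be the Taylor polynomial of $v_n$ at $0$ of order $k-1$. Integrating repeatedly from $0$ gives

$$
\|(v_n-p_n)^{(j)}\|_\infty\le\|v_n^{(k)}\|_{L^2}\to0\qquad(0\le j<k).
$$

So $v_n-p_n\to0$ uniformly and in $H^k$. By (2), along a subsequence $|v_n|\to1$ almost everywhere, and hence $|p_n|\to1$ almost everywhere.

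Fix $2k-1$ distinct points where $|p_n|\to1$. Along a further subsequence, $p_n$ converges to $1$ or to $-1$ at each of them. At some $k$ of these points the limit is the same number $\sigma\in\{-1,1\}$. The coefficients of a polynomial of degree less than $k$ are linear functions of its values at these $k$ points. Hence the coefficients of $p_n-\sigma$ tend to $0$. ∎

Functions that have a zero cannot converge uniformly to $\pm1$. So Lemma 1 provides $\delta>0$ such that

$$
E(v;J)\ge\delta\quad\text{whenever $J$ is a closed interval of length $1$ and $v$ has a zero in $J$.} \tag{3}
$$

Every profile has a zero, so $m_k\ge\delta>0$.

Call a profile *flat* if, for some $T$, it equals $-1$ on $(-\infty,-T]$ and $1$ on $[T,\infty)$. Flat profiles have finite energy, so $m_k<\infty$.

**Lemma 2.**

(i) *The infimum of $E(v;\mathbb R)$ over flat profiles is $m_k$.*

(ii) *For every $m\in(0,m_k)$ there is $C=C(m,k,W)$ with the following property. If $s<t$, $v\in H^k(s-1,t+1)$ and $\operatorname{sgn}v(s)\ne\operatorname{sgn}v(t)$, then*

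$$
m\le E\big(v;(s,t)\big)+C\,E\big(v;(s-1,s)\cup(t,t+1)\big).
$$

*Proof.* Both parts follow from one construction. Suppose that $s_n<t_n$ and that $v_n\in H^k(s_n-1,t_n+1)$ satisfy

$$
v_n(s_n)<0\le v_n(t_n),\qquad E\big(v_n;(s_n-1,s_n)\cup(t_n,t_n+1)\big)\to0.
$$

By Lemma 1 and the sign conditions, along a subsequence $v_n(s_n-\cdot)\to-1$ and $v_n(t_n+\cdot)\to1$ in $H^k(0,1)$.

Fix a smooth function $\zeta$ on $[0,1]$ that equals $1$ near $0$ and $0$ near $1$. Let $\tilde v_n=v_n$ on $[s_n,t_n]$. For $0\le\tau\le1$ put

$$
\begin{aligned}
\tilde v_n(s_n-\tau)&=-1+\zeta(\tau)\big(v_n(s_n-\tau)+1\big),\\
\tilde v_n(t_n+\tau)&=1+\zeta(\tau)\big(v_n(t_n+\tau)-1\big).
\end{aligned}
$$

Extended by $-1$ on the left and by $1$ on the right, $\tilde v_n$ is a flat profile. The two displayed functions of $\tau$ tend to $-1$ and $1$ in $H^k(0,1)$ and uniformly, so their energies tend to $0$. Thus

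$$
m_k\le E(\tilde v_n;\mathbb R)=E\big(v_n;(s_n,t_n)\big)+o(1). \tag{4}
$$

(i) Given a profile $v$ of finite energy, take $v_n=v$, $s_n=-n$ and $t_n=n$ for large $n$. By (4), the energies of the flat profiles $\tilde v_n$ tend to $E(v;\mathbb R)$.

(ii) Suppose that for each $n$ the inequality fails with $C=n$, for some $v_n,s_n,t_n$. Reflecting the independent variable if necessary, we may assume $v_n(s_n)<0\le v_n(t_n)$. The energy of $v_n$ is less than $m/n$ on the two end intervals and less than $m$ on $(s_n,t_n)$. Then (4) gives $m_k\le m$, a contradiction. ∎

After rescaling, (ii) becomes the following *two-point inequality*, valid for all $\varepsilon>0$, $s<t$ and $u\in H^k(s-\varepsilon,t+\varepsilon)$:

$$
\frac m2\,\big|\operatorname{sgn}u(t)-\operatorname{sgn}u(s)\big|
\le F_\varepsilon\big(u;(s,t)\big)+C\,F_\varepsilon\big(u;(s-\varepsilon,s)\cup(t,t+\varepsilon)\big). \tag{5}
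$$

It takes the place of the Modica–Mortola inequality $\big|\int_{u(s)}^{u(t)}2\sqrt W\,\big|\le F_\varepsilon(u;(s,t))$, which is special to $k=1$.

## 3. Proof of the theorem for $d=1$

Given a sequence with $F_{\varepsilon_n}(u_n)\le\Lambda<\infty$, let

$$
g_n(t)=F_{\varepsilon_n}\big(u_n;\Omega\cap(t-\varepsilon_n,t+\varepsilon_n)\big)
$$

be the energy near the point $t$.

**(a) Compactness.** Once $\varepsilon_n<|\Omega|$, each point of $\Omega$ lies in a closed subinterval of $\overline\Omega$ of length $\varepsilon_n$. By (3) and scaling, $g_n\ge\delta$ at every zero of $u_n$. Hence a set of zeros with mutual distances at least $2\varepsilon_n$ has at most $\Lambda/\delta$ elements. Let $Z_n$ be a maximal such set, possibly empty. Every zero of $u_n$ lies within $2\varepsilon_n$ of $Z_n$.

Along a subsequence, $\#Z_n$ is constant and the points of $Z_n$ converge. Let $Z$ be the finite set of their limits. On each compact interval in $\Omega\setminus Z$, the function $u_n$ has no zero for large $n$, and so has constant sign.

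Pass to a further subsequence along which $\operatorname{sgn}u_n$ is independent of $n$ at the midpoint of each component of $\Omega\setminus Z$. Then $\operatorname{sgn}u_n$ converges pointwise on $\Omega\setminus Z$ to a function $u$ that is constantly $1$ or $-1$ on each component. Thus $u\in BV(\Omega;\{-1,1\})$, and $u_n\to u$ in measure by (2).

**(b) Lower bound.** We may assume that the lower limit $L$ is finite and, passing to a subsequence, that $F_{\varepsilon_n}(u_n)\to L$. By Fubini's theorem, $\int_\Omega g_n\le2\varepsilon_n\Lambda\to0$. So along a further subsequence,

$$
g_n(t)\to0\quad\text{and}\quad u_n(t)\to u(t)\qquad\text{for almost every }t.
$$

Let $N=\#S(u)$. Choose such points $t_0<\dots<t_N$, one in each component of $\Omega\setminus S(u)$. For large $n$ the signs of $u_n(t_0),\dots,u_n(t_N)$ alternate. Summing (5) over the intervals $(t_{i-1},t_i)$ gives

$$
mN\le F_{\varepsilon_n}(u_n)+C\sum_{i=0}^Ng_n(t_i).
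$$

Letting $n\to\infty$ and then $m\uparrow m_k$, we obtain $m_kN\le L$.

**(c) Upper bound.** Let $v$ be a flat profile, with $T$ as in the definition. For $x\in S(u)$ and $|t-x|\le\varepsilon T$, put $u_\varepsilon(t)=v(\pm(t-x)/\varepsilon)$, with the sign $+$ at upward jumps and $-$ at downward jumps. Put $u_\varepsilon=u$ elsewhere. For small $\varepsilon$ we have $u_\varepsilon\in H^k(\Omega)$ and

$$
\|u_\varepsilon-u\|_{L^1}=O(\varepsilon),\qquad F_\varepsilon(u_\varepsilon)=E(v;\mathbb R)\,\#S(u).
$$

Lemma 2(i) and a diagonal argument give $u_\varepsilon\to u$ in $L^1$ with $\limsup_{\varepsilon\to0}F_\varepsilon(u_\varepsilon)\le m_k\#S(u)$. By (b), the energies converge to $m_k\#S(u)$. ∎

This completes the proof of the main theorem of [6].

## 4. Proof of the theorem for $d\ge2$

We use three textbook facts, none of which involves the energy.

**(F1) Restriction to lines** [11]. Let $u\in H^k(\Omega)$ and $|\xi|=1$. On almost every line parallel to $\xi$, the function $u$ agrees almost everywhere with a function that is of class $H^k$ on each segment contained in $\Omega$. Its $k$-th derivative is $D^ku[\xi,\dots,\xi]$.

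**(F2) The Kolmogorov–Riesz theorem** [10]. A sequence $(w_n)$ bounded in $L^\infty(\Omega)$ is precompact in $L^1(\Omega)$ if, for every compact $K\subset\Omega$,

$$
\sup_n\|w_n(\cdot+y)-w_n\|_{L^1(K)}\to0\quad\text{as }y\to0.
$$

**(F3) Smooth approximation of sets** [1, Theorem 3.42 and Remark 3.43]. For $u\in BV(\Omega;\{-1,1\})$ there are bounded smooth open sets $A_j\subset\mathbb R^d$ such that $2\cdot\mathbf 1_{A_j}-1\to u$ in $L^1(\Omega)$ and $\mathcal H^{d-1}(\partial A_j\cap\overline\Omega)\to P(u)$.

We use only two properties of the tensor norm: $|B[\xi,\dots,\xi]|\le\|B\|$ and $\|\xi^{\otimes k}\|=1$ for unit vectors $\xi$. The proof therefore also applies to the Euclidean norm.

### Integrating the two-point inequality

Let $F_{\varepsilon_n}(u_n)\le\Lambda$, and set

$$
w_n=\operatorname{sgn}u_n,\qquad e_n=\varepsilon_n^{-1}W(u_n)+\varepsilon_n^{2k-1}\|D^ku_n\|^2.
$$

Fix $m\in(0,m_k)$, a unit vector $\xi$ and $h>0$. By (F1) and (5), for almost every $x\in\Omega$ with $\operatorname{dist}(x,\partial\Omega)>h+\varepsilon_n$,

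$$
\frac m2|w_n(x+h\xi)-w_n(x)|\le\int_0^he_n(x+\tau\xi)\,d\tau+C\int_{(-\varepsilon_n,0)\cup(h,h+\varepsilon_n)}e_n(x+\tau\xi)\,d\tau.
$$

Let $\varphi\in C^1_c(\Omega)$, and suppose that $h+\varepsilon_n<\operatorname{dist}(\operatorname{supp}\varphi,\partial\Omega)$. Multiplying by $|\varphi(x)|$ and integrating gives

$$
\frac m2\int|\varphi(x)|\,|w_n(x+h\xi)-w_n(x)|\,dx
\le\int_0^h\!\!\int_\Omega|\varphi(x-\tau\xi)|\,e_n(x)\,dx\,d\tau+2C\Lambda\|\varphi\|_\infty\,\varepsilon_n. \tag{6}
$$

Both (a) and (b) follow from (6).

### (a) Compactness

Given a compact $K\subset\Omega$, take $0\le\varphi\le1$ with $\varphi=1$ on $K$. For small $|y|$ and large $n$, (6) yields

$$
\|w_n(\cdot+y)-w_n\|_{L^1(K)}\le\frac{2\Lambda}m\big(|y|+2C\varepsilon_n\big).
$$

Here $\varepsilon_n\to0$, and any finite set of indices is handled by the continuity of translations in $L^1$. So (F2) applies, and a subsequence of $(w_n)$ converges in $L^1(\Omega)$ to some $u$ with $|u|=1$ almost everywhere. By (2), $u_n\to u$ in measure.

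The next step shows that $u\in BV$; it does not assume this.

### (b) Lower bound

Let $u_n\to u$ in measure, and suppose that $L=\liminf_nF_{\varepsilon_n}(u_n)$ is finite. Along a subsequence, $F_{\varepsilon_n}(u_n)\to L$ and the measures $e_n\,dx$ converge weakly-$*$ in $\Omega$ to a measure $\mu$ with $\mu(\Omega)\le L$. By (2), $w_n\to u$ in measure, and hence in $L^1$.

In (6), let $n\to\infty$ and then $m\uparrow m_k$. Dividing by $h$ and changing variables on the left, we obtain for small $h$

$$
\frac{m_k}2\left|\int_\Omega u(x)\,\frac{\varphi(x-h\xi)-\varphi(x)}h\,dx\right|
\le\frac1h\int_0^h\!\!\int_\Omega|\varphi(x-\tau\xi)|\,d\mu(x)\,d\tau.
$$

Letting $h\to0$ gives

$$
\frac{m_k}2\left|\int_\Omega u\,\partial_\xi\varphi\,dx\right|\le\int_\Omega|\varphi|\,d\mu
\qquad\text{for all }\varphi\in C_c^1(\Omega),\ |\xi|=1.
$$

The space $C_c^1(\Omega)$ is dense in $L^1(\mu)$, whose dual is $L^\infty(\mu)$. Hence $Du=f\mu$ for some $f\in L^\infty(\mu;\mathbb R^d)$, and for each unit vector $\xi$ we have $|f\cdot\xi|\le2/m_k$ $\mu$-almost everywhere. Using a countable dense set of directions, we get $|f|\le2/m_k$ $\mu$-almost everywhere. Therefore $u\in BV(\Omega;\{-1,1\})$ and

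$$
m_kP(u)=\frac{m_k}2|Du|(\Omega)\le\mu(\Omega)\le L.
$$

This proves (b) and completes (a).

### (c) Upper bound

Let $v$ be a smooth flat profile, with $T$ as in the definition. Mollifying a flat profile keeps it flat and changes its energy arbitrarily little. So by Lemma 2(i), $E(v;\mathbb R)$ can be taken arbitrarily close to $m_k$.

Let $A\subset\mathbb R^d$ be a bounded smooth open set, and let $\rho$ be the signed distance to $\partial A$, positive in $A$. Near $\partial A$ the function $\rho$ is smooth and $|\nabla\rho|=1$. The map $(y,r)\mapsto y+r\nabla\rho(y)$, with $y\in\partial A$ and $|r|$ small, parametrizes a neighbourhood of $\partial A$. In these coordinates $\rho=r$, and the Jacobian is $1+O(|r|)$.

Put $u_\varepsilon=v(\rho/\varepsilon)$. For small $\varepsilon$ this function is smooth, is bounded by $\|v\|_\infty$, and equals $2\cdot\mathbf 1_A-1$ outside the layer $\{|\rho|\le\varepsilon T\}$. Hence $u_\varepsilon\to2\cdot\mathbf 1_A-1$ in $L^1(\Omega)$. Since $v$ and $A$ are fixed, the chain rule gives, uniformly in the layer,

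$$
\varepsilon^kD^ku_\varepsilon=v^{(k)}(\rho/\varepsilon)\,(\nabla\rho)^{\otimes k}+O(\varepsilon).
$$

At the point $y+\varepsilon t\nabla\rho(y)$, with $|t|\le T$, the energy density is therefore

$$
\varepsilon^{-1}\big(W(v(t))+|v^{(k)}(t)|^2+O(\varepsilon)\big).
$$

This point can lie in $\Omega$ only if $\operatorname{dist}(y,\Omega)\le\varepsilon T$. Integrating in $t$ and $y$ gives

$$
F_\varepsilon(u_\varepsilon)\le\big(E(v;\mathbb R)+O(\varepsilon)\big)\,\mathcal H^{d-1}\big(\{y\in\partial A:\operatorname{dist}(y,\Omega)\le\varepsilon T\}\big).
$$

The right-hand side tends to $E(v;\mathbb R)\,\mathcal H^{d-1}(\partial A\cap\overline\Omega)$.

Apply this to the sets $A_j$ of (F3) and to smooth flat profiles $v_j$ with $E(v_j;\mathbb R)\to m_k$. A diagonal argument gives $u_\varepsilon\to u$ in $L^1(\Omega)$ with $\limsup_{\varepsilon\to0}F_\varepsilon(u_\varepsilon)\le m_kP(u)$. By (b), the energies converge to $m_kP(u)$. ∎
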